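# Phase equation for distant active rotors and a frequency threshold for their synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study identical active rotors that are driven and coupled by the surface-active compound they release. A formal calculation by Kitahata and Koyano predicts that two rotors alternate between in-phase and anti-phase synchronization as their distance $L$ grows. From the full particle–diffusion model we derive a phase equation for any number of rotors, and we prove that its error is exponentially smaller than the coupling as $L\to\infty$. Neither the arm nor the particle is assumed to be small. For two rotors, the equation proves the alternation and corrects both the coupling strength and the switching distances. For three or more it reveals a sharp threshold. If the angular velocity is at most $4\sqrt3$ times the evaporation rate, an equally spaced chain synchronizes in infinitely many windows of $L$. Above this value, a generic chain fails to lock at every large $L$, although an isolated pair still locks.

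## I. Introduction

A particle that emits a chemical and is repelled by it can keep moving, because the motion maintains the concentration difference that drives it. The standard example is a camphor grain on water [1,2], commonly modeled by a diffusion equation coupled to an equation of motion [3]. A grain on a pivoted arm forms an active rotor, which starts to turn through a pitchfork bifurcation as the friction is lowered [4].

Rotors on the same water surface interact. Experiments with camphor ribbons have shown synchronization in pairs and larger groups [5], as well as coexistence of locked and drifting rotors [6,7]. These experiments have usually been modeled with an instantaneous pair potential.

Kitahata and Koyano [8] kept the dynamics of the concentration field. They found that the stable mode of a pair alternates with the distance $L$, and they explained this by averaging the force from the spiral-shaped far field of a rotor. Their calculation treats a point particle on a short arm and holds the driving torque of each rotor constant. Later work has considered a rotor near a fixed source [9] and particles sharing a one-dimensional ring [10]. Phase reduction is also available for reaction–diffusion systems [11], for oscillators coupled by a diffusing substance [12], and to higher order for delayed coupling [13]. We know of no error estimate for the rotor model, and of no treatment of more than two rotors within it.

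Two difficulties arise. First, a change in the speed of a rotor changes its own trail, so the driving torque is not constant. Second, the time-averaged field of a rotor decays as $e^{-L}$, whereas the oscillating field that causes synchronization decays as $e^{-\alpha L}$, with $\alpha>1$ depending on the frequency. First-order averaging discards terms of order $e^{-2L}$. For the parameters of Ref. [8], $\alpha\simeq2.67$, so at large $L$ the discarded terms exceed the one that is kept.

Here we overcome both difficulties by solving the problem with the time-averaged field exactly and perturbing only in the oscillating field. The terms of order $e^{-2L}$ turn out to be frequency shifts. They cancel for a pair, but they decide whether a larger group can synchronize.

Section II states the model, and Sec. III treats a single rotor. Section IV gives the phase equation and its consequences. Section V compares them with Ref. [8], and Sec. VI concludes. The longer proofs are in the appendices.

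## II. Mathematical model

We use the dimensionless model of Ref. [8] on the whole plane. The units of length and time are the diffusion length and the evaporation time. The particle of rotor $j=1,\dots,N$ is at

$$\mathbf r_j(\phi_j)=\boldsymbol\ell_j+a\,\mathbf e(\sigma_j\phi_j),\qquad \mathbf e(\theta)=(\cos\theta,\sin\theta),$$

where $\sigma_j=\pm1$ is its sense of rotation. We write $\boldsymbol\ell_j-\boldsymbol\ell_l=d_{jl}\,\mathbf e(\vartheta_{jl})$ and $L=\min_{j\ne l}d_{jl}$. The concentration $u$ and the phases obey

$$\partial_tu=\nabla^2u-u+\sum_j s(\mathbf r-\mathbf r_j(\phi_j)),\tag{1}$$

$$\gamma\dot\phi_j=-\int u(\mathbf r,t)\,\frac{\partial}{\partial\phi_j}s(\mathbf r-\mathbf r_j(\phi_j))\,d\mathbf r,\qquad \gamma=\frac{\eta a^2}{\Gamma}.\tag{2}$$

Here $\eta$ is the friction coefficient, and $-\Gamma$ is the slope of the surface tension against the concentration. The particle profile $s\ge0$ is smooth, radial and nonincreasing. It has unit integral and vanishes outside the radius $R$. We use its transforms

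$$\hat s(z)=\int s(\mathbf r)J_0(z|\mathbf r|)\,d\mathbf r,\qquad \tilde s(z)=\int s(\mathbf r)I_0(z|\mathbf r|)\,d\mathbf r .$$

Throughout, $J_n$, $I_n$ and $K_n$ are Bessel and modified Bessel functions.

For a bounded solution defined at all past times, Eq. (1) can be integrated. This gives

$$\gamma\dot\phi_j(t)=-\sum_l\int_0^\infty\partial_\phi W_{jl}\big(\tau,\phi_j(t),\phi_l(t-\tau)\big)\,d\tau,\tag{3}$$

where $W_{jl}(\tau,\phi,\psi)$ is the function $e^{-\tau}e^{\tau\nabla^2}(s*s)$ evaluated at $\mathbf r_j(\phi)-\mathbf r_l(\psi)$.

## III. Single rotor

The self-interaction kernel depends only on $\theta=\phi-\psi$. The Fourier transform and the addition theorem for $J_0$ give

$$W_{jj}=W(\tau,\theta)=\sum_{n\in\mathbb Z}e^{in\theta}\int_1^\infty e^{-\nu\tau}d\mu_n,\qquad d\mu_n=\frac{\hat s(\sqrt{\nu-1})^2J_n(a\sqrt{\nu-1})^2}{4\pi}\,d\nu .\tag{4}$$

The total mass of $\mu_n$ decays faster than any power of $n$. Substituting $\phi=\omega t$ with $\omega>0$ into Eq. (3) yields

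$$\gamma=\bar\gamma(\omega):=\sum_n\int\frac{n^2\,d\mu_n}{\nu^2+n^2\omega^2}.\tag{5}$$

The right side decreases strictly to zero. Each $\gamma<\bar\gamma(0)$ therefore determines one angular velocity $\omega$, which we use as a parameter.

A small perturbation $v=\dot\phi-\omega$ obeys $\gamma v=M*v$, with the causal kernel

$$M(\tau)=-\int_\tau^\infty\partial_\theta^2W(\tau',\omega\tau')\,d\tau' .$$

Let $\hat M$ be its Laplace transform. Using Eq. (5) and pairing $n$ with $-n$, we obtain the characteristic function

$$D(\lambda):=\gamma-\hat M(\lambda)=\sum_n\int\frac{n^2\,d\mu_n}{\nu^2+n^2\omega^2}\;\frac{\lambda(\nu+\lambda)+2n^2\omega^2}{(\nu+\lambda)^2+n^2\omega^2}.\tag{6}$$

One-dimensional counterparts of Eqs. (5) and (6) appear in Ref. [10]. Since $D(0)=-\omega\bar\gamma'(\omega)>0$, we can define

$$Z:=\frac{\gamma}{D(0)}=-\frac{d\ln\omega}{d\ln\eta}.\tag{7}$$

We also set

$$q=\sqrt{1+i\omega},\qquad \alpha=\operatorname{Re}q=\sqrt{\tfrac12\big(1+\sqrt{1+\omega^2}\big)} .$$

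Note that $\alpha>2$ exactly when $\omega>4\sqrt3$. From now on we assume

**(H)** $D(\lambda)\neq0$ for $\operatorname{Re}\lambda\ge0$, and $\tilde s(q)\ne0$.

The first part says that the isolated rotor is linearly stable. The second ensures that the leading coupling does not vanish.

**Proposition 1.** *Condition (H) holds if*

$$\omega\ge2,\qquad \omega(a^2+R^2)\le\tfrac34 .\tag{8}$$

The proof is in Appendix E. The range (8) extends to both sides of $4\sqrt3$. It includes the values $a=0.2$, $R=0.125$ (the outer radius of the smoothed particle) and $\omega=13.23$ of Ref. [8].

## IV. Theoretical analysis

### A. Phase equation

We say that a solution *starts near rotation* if its initial concentration is within $w_0$, in the supremum norm, of the sum of the fields of $N$ freely turning rotors with phases $\phi_j(0)$. The initial phases are arbitrary. Let

$$\epsilon=L^{-1/2}e^{-L}.$$

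**Theorem 1.** *There are positive constants $L_0,w_0,\kappa,C$, depending only on $N$ and the single-rotor parameters, such that the following holds for every arrangement with $L\ge L_0$ and all senses of rotation.*

*(i) Equations (1) and (2) have an invariant $N$-torus. Every solution that starts near rotation converges exponentially to one trajectory on the torus. A periodic orbit that is asymptotically stable within the torus is orbitally asymptotically stable in the full system.*

*(ii) In suitable coordinates $\theta_j=\phi_j+O(\epsilon)$ on the torus,*

$$\dot\theta_j=\Omega_j+\sum_{l\ne j}\operatorname{Im}\big[A_{jl}\,e^{i(\theta_l-\theta_j)}\big]+E_j(\theta),\qquad \|E_j\|_{C^1}\le Ce^{-(\alpha+\kappa)L},\tag{9}$$

*where*

$$A_{jl}=\frac{\tilde s(q)^2I_1(qa)^2}{\pi D(0)}\,K_{\sigma_l-\sigma_j}(qd_{jl})\,e^{-i(\sigma_l-\sigma_j)\vartheta_{jl}}.\tag{10}$$

*(iii) The constants $\Omega_j$ are exactly equal for rotors related by a symmetry of the arrangement that maps oriented circles to oriented circles. In general,*

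$$\Omega_j=\omega-\sum_{m\ge1}b_m\Big|\sum_{l\ne j}K_m(d_{jl})e^{im\vartheta_{jl}}\Big|^2+O(\epsilon^3),\tag{11}$$

*where the single-rotor coefficients $b_m$, given in Eq. (D4), are all strictly positive.*

Appendices B, C and D prove this theorem. Equation (9) has the Sakaguchi–Kuramoto form [14]. The zeros of $I_1$ are imaginary, so for rotors at the distance $L$ the coupling $|A_{jl}|$ is of exact order $L^{-1/2}e^{-\alpha L}$. The error in Eq. (9) is thus exponentially smaller than the coupling for every $\omega$ satisfying (H).

Below we use a standard consequence of $C^1$ closeness. Suppose that the differences $\psi_j=\theta_j-\theta_1$ obey $\dot\psi=h[\mathbf F(\psi)+o(1)]$ with $h\to0$, and that $\dot\theta_1=\omega+o(1)$, both in $C^1$. Then the return map to the section $\theta_1=0$ is

$$\psi\mapsto\psi+\frac{2\pi h}{\omega}\,[\mathbf F(\psi)+o(1)]\quad\text{in }C^1.\tag{12}$$

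Each hyperbolic equilibrium of $h\mathbf F$ therefore gives a periodic orbit with the same stability.

### B. Two rotors

Place the centers at $(\mp L/2,0)$. Then $A_{12}=A_{21}=A$, where $A=A_s$ for the same sense of rotation and $A=A_o$ for opposite senses:

$$A_s=\frac{\tilde s(q)^2I_1(qa)^2}{\pi D(0)}K_0(qL),\qquad A_o=\frac{\tilde s(q)^2I_1(qa)^2}{\pi D(0)}K_2(qL).\tag{13}$$

The phase difference in the convention of Ref. [8] is $\Delta=\theta_2-\theta_1-\pi$. By symmetry $\Omega_1=\Omega_2$, so

$$\dot\Delta=2\operatorname{Re}A\,\sin\Delta+O\big(e^{-(\alpha+\kappa)L}\big).\tag{14}$$

**Theorem 2.** *Let $L$ be large, with $|\operatorname{Re}A|\ge e^{-\kappa L/2}|A|$. Then the torus contains exactly two periodic orbits. Modulo $2\pi$, one is exactly in phase, $\phi_2(t)=\phi_1(t)+\pi$. The other is exactly in anti-phase, $\phi_2(t)=\phi_1(t+T/2)+\pi$, where $T$ is its period.*

*The in-phase orbit is stable if $\operatorname{Re}A<0$, and the anti-phase orbit is stable if $\operatorname{Re}A>0$. In each case the other orbit is unstable, and all remaining trajectories on the torus converge to the stable one.*

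*Proof.* Apply Eq. (12) with $h=2\operatorname{Re}A$ and $F=\sin\Delta$. The relative error is $O(\sqrt L\,e^{-\kappa L/2})$. The return map is a circle diffeomorphism with exactly two fixed points, near $0$ and $\pi$, which have the stated stability.

The involution $(\phi_1,\phi_2)\mapsto(\phi_2+\pi,\phi_1+\pi)$ is a symmetry. It is induced by a half-turn of the plane for equal senses and by a reflection for opposite senses. Its fixed circle $\phi_2=\phi_1+\pi$ is invariant, so this circle is the first orbit. The involution maps the second orbit to itself without fixed points, so it acts there as a shift by half a period. ∎

Define the form factor

$$\Xi=\left[\frac{2\tilde s(q)I_1(qa)}{qa}\right]^2 .$$

The large-argument expansion of $K_n$ gives $\arg A=\arg(\Xi q^{3/2})-L\operatorname{Im}q+O(1/L)$, and this relation may be differentiated in $L$. The stable mode therefore alternates at the distances

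$$L_n=\frac{\arg(\Xi q^{3/2})+(n+\frac12)\pi}{\operatorname{Im}q}+O(1/n).\tag{15}$$

Theorem 2 excludes only exponentially short intervals around these points.

### C. Three or more rotors

Fix the shape of the arrangement by setting $\boldsymbol\ell_j=L\mathbf x_j$, with $\min_{j\ne l}|\mathbf x_j-\mathbf x_l|=1$. Call $j$ and $l$ neighbors, written $j\sim l$, if $|\mathbf x_j-\mathbf x_l|=1$. We assume that the neighbor graph is connected.

For each $m$ we have $K_m(L)\sim\sqrt{\pi/2}\,\epsilon$. Equation (A2) bounds the tail of the series (11) uniformly, so

$$\Omega_j=\omega-\frac\pi2\epsilon^2[\Lambda_j+o(1)],\qquad \Lambda_j=\sum_{m\ge1}b_m\Big|\sum_{l\sim j}e^{im\vartheta_{jl}}\Big|^2.\tag{16}$$

Identical rotors are thus detuned according to where their neighbors lie. Let $\beta(L)=\arg A_s$, taken in $(-\pi,\pi]$.

**Theorem 3.**

*(a) Let $\omega\le4\sqrt3$, and let all rotors turn in the same sense. There is $\beta_0>0$ such that, for every large $L$ with $|\beta(L)|\le\beta_0$, the system has a stable periodic solution in which every rotor makes one turn per period. These windows of $L$ recur with asymptotic spacing $2\pi/\operatorname{Im}q$. For a regular polygon the conclusion holds for every $\omega$.*

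*(b) Let $\omega>4\sqrt3$ and $\Lambda_j\ne\Lambda_l$. For every large $L$ and any senses of rotation, every solution that starts near rotation satisfies*

$$\phi_j(t)-\phi_l(t)=\frac{\pi e^{-2L}}{2L}\,[\Lambda_l-\Lambda_j+o(1)]\,t+O(1)\qquad(t\to\infty),\tag{17}$$

*where $o(1)$ tends to zero as $L\to\infty$, uniformly in $t$. In particular, no such solution is frequency locked.*

*(c) Let rotor $j$ have one neighbor, and let rotor $l$ have two, seen from $l$ at an angle $\vartheta$. Then $\Lambda_j\ne\Lambda_l$ for all but finitely many $\vartheta$, and always for $\vartheta=2\pi/3$. This also holds for the straight chain, $\vartheta=\pi$, if Eq. (8) holds with $\omega\ge6$ and $a\le1/5$.*

*Proof.* (a) If $\alpha\le2$, then $\Omega_j-\Omega_l=O(L^{-1}e^{-2L})=o(|A_s|)$. For a regular polygon this difference is zero. Couplings between non-neighbors are also $o(|A_s|)$. Hence, in $C^1$,

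$$\dot\theta_j=\Omega_1+|A_s|\Big[\sum_{l\sim j}\sin(\theta_l-\theta_j+\beta)+o(1)\Big].$$

At $\beta=0$ the state with equal phases is a hyperbolic sink for the differences, because the linearization is minus the Laplacian of a connected graph. The sink persists for small $|\beta|$. Equation (12) and Theorem 1(i) now give the stable solution.

(b) If $\alpha>2$, the coupling and the error in Eq. (9) are both $o(\epsilon^2)$. Equation (16) then gives $\dot\theta_j-\dot\theta_l=\frac\pi2\epsilon^2[\Lambda_l-\Lambda_j+o(1)]$ at every point of the torus. We integrate this and use Theorem 1(i).

(c) Equation (16) gives

$$\Lambda_l-\Lambda_j=\sum_{m\ge1}b_m(1+2\cos m\vartheta).\tag{18}$$

Since $b_m=O(m^2I_m(a)^2)$, this is an entire function of $\vartheta$. At $\vartheta=2\pi/3$ it equals $3(b_3+b_6+\cdots)>0$, so it has finitely many zeros in $[0,\pi]$. At $\vartheta=\pi$ it is less than $3\sum_{m\text{ even}}b_m-b_1$, which is shown to be negative in Appendix E. ∎

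In particular, take a straight chain of $N\ge3$ rotors satisfying Eq. (8) with $a\le1/5$. It can lock stably near rotation at arbitrarily large spacings **if and only if** $\omega\le4\sqrt3$.

## V. Discussion

We first compare Eq. (14) with Ref. [8]. Expanding the Bessel functions gives

$$2\operatorname{Re}A=Z\,\frac{\Gamma}{2\eta\sqrt{2\pi L}}\operatorname{Re}\Big[\Xi\,q^{3/2}e^{-qL}\Big(1+\frac{c}{qL}+O(L^{-2})\Big)\Big],\tag{19}$$

with $c=-1/8$ for equal senses and $c=15/8$ for opposite senses. The formulas of Ref. [8] are this expression with $Z=\Xi=1$ and with $c=-1/2$ and $3/2$. Their alternation period $\pi/\operatorname{Im}q$ is therefore correct. However, the factor $\Xi$ displaces all switching distances by $\arg\Xi/\operatorname{Im}q$, which does not vanish at large $L$.

The factor $Z$ is the response of a rotor through its own trail. By Eq. (7), it can be read from the speed–friction curve of a single rotor. It diverges at the onset of rotation. Appendix E also shows that

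$$Z\ge\frac{16\pi\eta/\Gamma}{2+3\pi\omega a^2/8}.\tag{20}$$

With the values reported in Ref. [8] ($\eta=0.1$, $\Gamma=1$, $a=0.2$, $\omega=13.23$), this gives $Z>1.9$. Moreover, $Z\to\infty$ in the point-particle limit at fixed $a$ and $\omega$, because the integral in Eq. (5) then diverges logarithmically. Holding the driving torque constant is thus inaccurate even in that limit.

Next we consider the threshold. End effects are known to shift frequencies in oscillator chains [15], but there the shifts scale with the phase coupling itself. Here the detuning and the coupling come from different temporal harmonics of the field, and they decay at different rates. A reduction of the mean speed by a neighbor was observed numerically in Ref. [8]. Equation (11) gives its size and shows that every angular harmonic of the mean field slows the rotor.

The threshold does not depend on the size or profile of the particle, or on the arm length. It corresponds to a rotation period of about $0.91$ evaporation times. The rotors of Ref. [8] are above it. Two of them lock at almost every large distance, while three in a row lock at no large distance.

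Below the threshold, the windows can be made explicit for a chain of three. Set $x=\theta_2-\theta_1$ and $y=\theta_2-\theta_3$. The limiting equations have an equilibrium $x=y$ at which $(\cos x,\sin x)$ is a positive multiple of $(3\cos\beta,\sin\beta)$. Its eigenvalues are positive multiples of $-(9\cos^2\beta+\sin^2\beta)$ and $\sin^2\beta-3\cos^2\beta$. Stable locking therefore occurs on every closed subset of $\tan^2\beta<3$, which covers asymptotically two thirds of all distances.

These results have limits. They are asymptotic, and we have not estimated $L_0$. They concern solutions that start near rotation, and (H) is verified only in the range (8). The profile is taken to be smooth, whereas the simulations of Ref. [8] use a piecewise quadratic one. We do not claim that the detuning explains the partial synchronization of closely spaced ribbons [6,7].

## VI. Conclusion

We have reduced the particle–diffusion model of $N$ distant active rotors to a phase equation with explicit coefficients and an error exponentially smaller than the coupling. The reduction proves that the in-phase and anti-phase modes of a pair alternate, and it corrects the earlier coupling function. It also shows that the pair does not predict the behavior of larger groups. Above $\omega=4\sqrt3$, the mean concentration field detunes the rotors of a chain more strongly than the oscillating field couples them. It remains open whether equivalent rotors, such as the two ends of a chain, can then lock to each other through a drifting neighbor.

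## Appendix A: Field of a distant rotor

In the appendices, $\|\cdot\|_k$ is the $W^{k,\infty}$ norm in the angular variables. The order $k$ is fixed at the end of Appendix C. Constants may depend on $k$, but not on the arrangement.

Put $R_*=2a+2R$. Angular derivatives can be placed on the smooth function $s*s$. Hence $\|W(\tau)\|_k\le Ce^{-\tau}$, and for $j\ne l$,

$$\|W_{jl}(\tau)\|_k\le C\tau^{-1}e^{-\tau-(L-R_*)^2/4\tau}.$$

Using $\int_0^\infty\tau^{-1}e^{-p\tau-r^2/4\tau}d\tau=2K_0(r\sqrt p)$, we obtain

$$\int_0^\infty e^{3\tau/4}\|W_{jl}(\tau)\|_k\,d\tau\le Ce^{-L/2}.\tag{A1}$$

Let $G_{jl}(\lambda;\phi,\psi)=\int_0^\infty e^{-\lambda\tau}W_{jl}\,d\tau$ and $z=\sqrt{1+\lambda}$. Then $G_{jl}$ is $s*s*K_0(z|\cdot|)/2\pi$, evaluated at $\mathbf r_j(\phi)-\mathbf r_l(\psi)$. Since $|K_n(zr)|\le K_n(r\operatorname{Re}z)$, for imaginary $\lambda$ we have

$$\|G_{jl}(0)\|_k\le C\epsilon,\qquad \|G_{jl}(\lambda)\|_k+L^{-1}\|\partial_\lambda G_{jl}(\lambda)\|_k\le Ce^{-(L-R_*)\operatorname{Re}z}.\tag{A2}$$

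By the mean value property for $\nabla^2-z^2$, each convolution with $s$ multiplies $K_0$ by $\tilde s(z)$. Graf's addition theorem [16], applied twice, gives for $d>2a$

$$K_0\big(z|d\,\mathbf e(\vartheta)+a\mathbf e(\varphi)-a\mathbf e(\varphi')|\big)=\sum_{m,n}(-1)^mI_m(za)I_n(za)K_{m+n}(zd)\,e^{im(\varphi-\vartheta)+in(\varphi'-\vartheta)}.$$

With $q_n=\sqrt{1+in\omega}$, the coefficient of $e^{im\phi+in\psi}$ in $G_{jl}(in\omega)$ is therefore

$$V^{mn}_{jl}=\frac{(-1)^m\tilde s(q_n)^2}{2\pi}I_m(q_na)I_n(q_na)\,K_{\sigma_jm+\sigma_ln}(q_nd_{jl})\,e^{-i(\sigma_jm+\sigma_ln)\vartheta_{jl}}.\tag{A3}$$

## Appendix B: The invariant torus

We find the vector field on the torus as a fixed point. The idea comes from the theory of slow manifolds for delay equations [17].

**Integral equation.** Put $v_j=\dot\phi_j-\omega$ and $X_j=\phi_j(t)-\phi_j(t-\tau)-\omega\tau$. Taylor's formula turns Eq. (3) into $\gamma v-M*v=\mathcal N+\mathcal C$, where

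$$\mathcal N_j=-\int_0^\infty X_j^2\int_0^1(1-y)\,\partial_\theta^3W(\tau,\omega\tau+yX_j)\,dy\,d\tau$$

and $\mathcal C_j$ is the sum of the terms with $l\ne j$ in Eq. (3).

We have $|M(\tau)|\le Ce^{-\tau}$, and $D\to\gamma$ at infinity in $\operatorname{Re}\lambda\ge-1/2$. By (H), there is $\delta\in(0,1/4]$ such that $D$ has no zeros in $\operatorname{Re}\lambda\ge-3\delta$.

The Paley–Wiener theorem [18] states that if $M$ is integrable and $\gamma-\hat M$ has no zeros in $\operatorname{Re}\lambda\ge0$, then its reciprocal is the Laplace transform of a finite measure on $[0,\infty)$. Applied to $e^{3\delta\tau}M$, it gives a measure $\mathcal R$ with transform $1/D$ and $\int e^{3\delta\tau}|\mathcal R|(d\tau)<\infty$. For bounded $v$, Eq. (3) is thus equivalent to

$$v=\mathcal F[\phi]:=\mathcal R*(\mathcal N+\mathcal C).\tag{B1}$$

Suppose that two paths $\phi,\tilde\phi$ have $|v|\le\rho$ up to time $t$. Then $|X_j|\le\rho\tau$, so the integrand of $\mathcal N_j$ has Lipschitz constant at most $C\rho\tau e^{-\tau}$ in $X_j$. Together with Eq. (A1), this gives

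$$|\mathcal F[\phi](t)|\le C(\rho^2+e^{-L/2}),\tag{B2}$$

$$|\mathcal F[\phi](t)-\mathcal F[\tilde\phi](t)|\le C(\rho+e^{-L/2})\sup_{\tau\ge0}e^{-3\delta\tau}|\phi(t-\tau)-\tilde\phi(t-\tau)|.\tag{B3}$$

**Existence.** For a vector field $f$ on $\mathbb T^N$, let $\Psi_f^t$ be the flow of $\dot\phi_j=\omega+f_j(\phi)$. Define $(\mathcal Tf)(x)$ as $\mathcal F$ evaluated at time $0$ on the path $\Psi_f^tx$. If $\mathcal Tf=f$, every orbit of this flow solves Eq. (3).

Let $\|f\|_k\le\rho$, with $\rho$ small. The variational equations show that the deviation of $\Psi_f^{-\tau}$ from uniform rotation has $\|\cdot\|_k$ norm at most $C\rho\tau e^{C\rho\tau}$. At time $-\tau'$, the integrand of $\mathcal N_j$ therefore has norm at most

$$Ce^{-\tau}\|X_j\|_k^2(1+\|X_j\|_k)^k\le C\rho^2e^{-\tau}e^{\delta(\tau+\tau')}.$$

Similarly, Eq. (A1) bounds the norm of $\mathcal C_j$ by $Ce^{-L/2}e^{\delta\tau'}$. Integrating against $\mathcal R(d\tau')$ gives

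$$\|\mathcal Tf\|_k\le C(\rho^2+e^{-L/2}).\tag{B4}$$

For two such fields, Gronwall's inequality gives $|\Psi_f^{-\tau}x-\Psi_{\tilde f}^{-\tau}x|\le\tau e^{\delta\tau}\|f-\tilde f\|_0$. By Eq. (B3),

$$\|\mathcal Tf-\mathcal T\tilde f\|_0\le C(\rho+e^{-L/2})\|f-\tilde f\|_0.\tag{B5}$$

Take $\rho$ to be a large fixed multiple of $e^{-L/2}$. The ball $\|f\|_k\le\rho$ is complete in the supremum norm, and $\mathcal T$ maps it into itself as a contraction. There is thus a unique fixed point $f$ in the ball. By uniqueness, it respects the symmetries of the arrangement.

Write $\Psi=\Psi_f$, and let $u_x$ be the field generated by the history $\Psi^tx$, $t\le0$. The torus consists of the states $(x,u_x)$. The field $u_x$ is Lipschitz in $x$ and lies within $Ce^{-L/2}$ of the sum of the free fields.

**Attraction.** Take initial data $\phi(0)=x$ and $u(0)=u_x+w$, with $\|w\|_\infty\le2w_0$. For large $L$, this includes all solutions that start near rotation. Extend $\phi$ to $t<0$ by $\Psi^tx$. Then

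$$v=\mathcal F[\phi]+\mathcal R*\mathcal H,$$

where the torque $\mathcal H$ due to $w$ vanishes for $t<0$ and obeys $|\mathcal H|\le C\|w\|_\infty e^{-t}$. For small $w_0$, Eq. (B2) and a continuity argument give $|v|\le C(e^{-L/2}+w_0)$ at all times.

Put $\zeta=v-f(\phi)$, which vanishes for $t<0$, and let $S(t)=\sup_{t'\le t}e^{2\delta t'}|\zeta(t')|$. Compare $\phi$ with the torus trajectory $\tilde\phi$ that satisfies $\tilde\phi(t)=\phi(t)$. Gronwall's inequality gives

$$|\phi(t-\tau)-\tilde\phi(t-\tau)|\le e^{\delta\tau}\int_{t-\tau}^t|\zeta|\,dt'\le Ce^{3\delta\tau}e^{-2\delta t}S(t).$$

Now $\zeta(t)=\mathcal F[\phi](t)-\mathcal F[\tilde\phi](t)+(\mathcal R*\mathcal H)(t)$. Equation (B3) therefore yields $S\le\frac12S+C\|w\|_\infty$, so that $|\zeta(t)|\le C\|w\|_\infty e^{-2\delta t}$.

The derivative of $\Psi^{t-t'}\phi(t')$ with respect to $t'$ is at most $e^{\delta|t'-t|}|\zeta(t')|$. Hence $x_\infty=\lim_{t'\to\infty}\Psi^{-t'}\phi(t')$ exists, and

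$$|\phi(t)-\Psi^tx_\infty|\le C\|w\|_\infty e^{-2\delta t}.$$

Integrating Eq. (1) gives the same bound for the concentration. The bound is proportional to $\|w\|_\infty$, so stability within the torus implies stability in the full system. This proves Theorem 1(i).

## Appendix C: Derivation of the phase equation

**The mean-field problem.** Call a vector field $f$ separated if each $f_j$ depends only on $\phi_j$. For such a field, define

$$U_j(\phi)=\sum_{l\ne j}\langle G_{jl}(0;\phi,\psi)\rangle_l ,$$

where $\langle\cdot\rangle_l$ is the time average along $\dot\psi=\omega+f_l(\psi)$. Its density is proportional to $1/(\omega+f_l)$ and is Lipschitz in $f_l$.

Let $\mathcal T^0$ be the map $\mathcal T$ with $\mathcal C_j$ replaced by $-U_j'(\phi_j)$. It preserves separated fields. By Eq. (A2), it satisfies Eqs. (B4) and (B5) with $\epsilon$ in place of $e^{-L/2}$. It therefore has a unique small fixed point $f^0$, with $\|f^0\|_k\le C\epsilon$. The orbits of $f^0$ have the form

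$$\phi_j=\Phi_j(\theta_j)=\theta_j+\xi_j(\theta_j),\qquad\dot\theta_j=\Omega_j,\qquad\|\xi_j\|_k+|\Omega_j-\omega|\le C\epsilon,\tag{C1}$$

where $\xi_j$ is periodic with zero mean. This defines $\Omega_j$. Uniqueness gives the symmetry statement of Theorem 1(iii).

**The residual.** Along an orbit of $f^0$, Fourier expansion in $\theta_l$ gives the exact expression

$$\mathcal C_j=-\sum_{l\ne j}\sum_ne^{in\theta_l}\int_0^{2\pi}\partial_\phi G_{jl}\big(in\Omega_l;\Phi_j(\theta_j),\Phi_l(\psi)\big)\,e^{-in\psi}\,\frac{d\psi}{2\pi}.$$

The term $n=0$ is exactly $-U_j'$, and so it cancels in $\mathcal Tf^0-\mathcal T^0f^0$. This cancellation removes all errors of order $\epsilon^2$.

Put $\alpha_2=\operatorname{Re}q_2>\alpha$ and $2\kappa=\min\{\frac12,\alpha_2-\alpha\}$. By Eq. (A2) and $L|\Omega_l-\omega|\to0$, the terms with $|n|\ge2$ sum to $O(e^{-\alpha_2L})$. In the terms $n=\pm1$, replacing $\Phi$ by the identity and $\Omega_l$ by $\omega$ costs $O(L\epsilon e^{-\alpha L})$.

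The convolution with $\mathcal R$ may be taken along uniform rotation, at a further cost $O(\epsilon e^{-\alpha L})$. It then divides each Fourier mode by $D$. Hence

$$(\mathcal Tf^0-f^0)(\Phi(\theta))=g(\theta)+O\big(e^{-(\alpha+2\kappa)L}\big),\tag{C2}$$

where

$$g_j=\sum_{l\ne j}\sum_{n=\pm1}\sum_m\frac{-im\,V_{jl}^{mn}}{D(i(m+n)\omega)}\,e^{im\theta_j+in\theta_l},\qquad\|g\|_k\le Ce^{-\alpha L}.$$

For the true fixed point $f$, write

$$f-f^0=(\mathcal Tf-\mathcal Tf^0)+(\mathcal Tf^0-f^0).$$

By Eq. (B5), the first term is at most $Ce^{-L/2}\|f-f^0\|_0$. Thus $\|f-f^0\|_0\le Ce^{-\alpha L}$, and Eq. (C2) also holds for $f-f^0$. Since $\Phi_j'=1+O(\epsilon)$, the true flow in the coordinates $\theta$ is

$$\dot\theta_j=\Omega_j+g_j(\theta)+O\big(e^{-(\alpha+2\kappa)L}\big).$$

**Averaging.** Let $\bar g$ be the part of $g$ with $m+n=0$. Obtain $\chi$ from the remaining modes by dividing each by $i(m+n)\omega$. Then

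$$g=\bar g+\omega\sum_j\partial_{\theta_j}\chi,\qquad \|\chi\|_{k+1}\le Ce^{-\alpha L}.$$

The substitution $\theta\to\theta+\chi(\theta)$ replaces $g$ by $\bar g$, with an error $O(\epsilon e^{-\alpha L}+e^{-2\alpha L})$. Moreover,

$$\bar g_j=\sum_{l\ne j}\operatorname{Im}\Big[-\frac{2V_{jl}^{-1,1}}{D(0)}e^{i(\theta_l-\theta_j)}\Big].$$

With Eq. (A3), this gives Eqs. (9) and (10), with $\|E\|_0\le Ce^{-(\alpha+2\kappa)L}$.

All the fields and coordinate changes used above have uniformly bounded derivatives, so $\|E\|_{k-1}\le C$. The interpolation inequality

$$\|E\|_1\le C\|E\|_0^{1-1/(k-1)}\|E\|_{k-1}^{1/(k-1)}$$

completes the proof of Theorem 1(ii), once $k\ge4$ is chosen with $(\alpha+2\kappa)\big(1-\frac1{k-1}\big)\ge\alpha+\kappa$.

## Appendix D: Frequency shift by the mean field

Fix a rotor in the mean-field problem and drop its index. Let $U_m$ and $\xi_m$ be the Fourier coefficients of $U$ and $\xi$. Since $\mathcal N=O(\epsilon^2)$, the fixed-point equation gives

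$$\Omega-\omega+\Omega\,\xi'(\theta)=-\sum_m\frac{imU_m}{D(im\omega)}e^{im\theta}+O(\epsilon^2)$$

uniformly in $\theta$. Therefore

$$m\xi_m=-\frac{mU_m}{\omega D(im\omega)}+O(\epsilon^2)\quad\text{in }\ell^2.\tag{D1}$$

To obtain $\Omega$ at second order, multiply the equation of motion by $\dot\phi$ and average over a period. The term $U'(\phi)\dot\phi$ drops out. Let $z_{nm}$ be the Fourier coefficients of $e^{in\xi}$, and put

$$Q_n(y)=\int\frac{y^2\,d\mu_n}{\nu^2+y^2}.$$

Equation (4) then gives the exact identity

$$\gamma\Omega^2\Big(1+\sum_mm^2|\xi_m|^2\Big)=\sum_{n,m}|z_{nm}|^2\,Q_n((n+m)\Omega).$$

We have $\sum_m|z_{nm}|^2=1$, and for $m\ne0$, $z_{nm}=in\xi_m+O(n^2\epsilon^2)$ in $\ell^2$. Both $Q_n(y)$ and $|yQ_n'(y)|$ are bounded by the mass of $\mu_n$. Using also $\sum_nQ_n(n\Omega)=\Omega^2\bar\gamma(\Omega)$, we find

$$\Omega^2[\gamma-\bar\gamma(\Omega)]=-2\sum_{m\ge1}B_m|\xi_m|^2+O(\epsilon^3),\tag{D2}$$

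where

$$B_m=\sum_n\Big\{(m^2+n^2)Q_n(n\omega)-\frac{n^2}2\big[Q_n((n+m)\omega)+Q_n((n-m)\omega)\big]\Big\}=O(m^2).$$

Put $x=\nu/\omega$ and $\Pi_n(x,y)=[x^2+(y-n)^2][x^2+(y+n)^2]$. Combining the fractions gives

$$B_m=m^2\sum_n\int\frac{n^2H_{nm}\,d\mu_n}{x^2+n^2},\qquad H_{nm}=\frac{(m^2+5n^2)x^2+(n^2-m^2)^2}{\Pi_n(x,m)}>0.\tag{D3}$$

The left side of Eq. (D2) equals $\omega D(0)(\Omega-\omega)[1+O(\epsilon)]$. The averaging density in the definition of $U_j$ is uniform up to $O(\epsilon)$, so

$$U_j(\phi)=\sum_{l\ne j}\sum_mV_{jl}^{m0}e^{im\phi}+O(\epsilon^2)\quad\text{in }\|\cdot\|_k .$$

Inserting this and Eqs. (D1) and (A3) into Eq. (D2) proves Eq. (11), with

$$b_m=\frac{\tilde s(1)^4I_0(a)^2I_m(a)^2B_m}{2\pi^2\omega^3D(0)\,|D(im\omega)|^2}>0.\tag{D4}$$

## Appendix E: Explicit estimates

Put $p=\omega a^2$, $D_*=a^2/16\pi$ and $d\bar\mu_n=d\mu_n/(D_*\omega^2)$. With $x=\nu/\omega$, Eq. (6) reads

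$$\bar D(y):=\frac{D(i\omega y)}{D_*}=\sum_n\int\frac{n^2F_n\,d\bar\mu_n}{x^2+n^2},\qquad F_n(x,y)=\frac{2n^2-y^2+ixy}{(x+iy)^2+n^2}.$$

Direct calculation gives

$$\operatorname{Re}F_n=\frac{(2n^2-y^2)(n^2-y^2)+x^2(2n^2+y^2)}{\Pi_n(x,y)}=1-\frac12\sum_\pm\operatorname{Re}\frac{x\mp in}{x+i(y\pm n)}.\tag{E1}$$

We need four standard facts: $|\hat s|\le1$, $|J_n(z)|\le(z/2)^n/n!$, $\sum n^2J_n(z)^2=z^2/2$ and $\sum n^2(n^2-1)J_n(z)^2=3z^4/8$. They imply, for $x\ge1/\omega$ and $n\ge1$,

$$d\bar\mu_1\le(x-\omega^{-1})\,dx,\qquad d\bar\mu_n\le\frac{(p/4)^{n-1}x^n}{n!^2}\,dx,\tag{E2}$$

$$\sum_nn^2d\bar\mu_n\le2x\,dx,\qquad\sum_nn^2(n^2-1)\,d\bar\mu_n\le\tfrac32px^2\,dx.\tag{E3}$$

Also $J_1(z)\ge\frac z2(1-z^2/8)$. Because $s$ is nonincreasing, $\hat s(z)\ge1-z^2R^2/8$. Under Eq. (8), these give

$$d\bar\mu_1\ge(x-\omega^{-1})(1-3x/32)^2\,dx\qquad(\omega^{-1}\le x\le3).\tag{E4}$$

**Proof of Proposition 1.** Take $y\ge0$ and $n\ge1$. The first form in Eq. (E1) is nonnegative for $x\ge n/2$, because $(2n^2-y^2)(n^2-y^2)\ge-n^4/4$. For $x\le n$, the two real parts in the second form are at most $0$ and $1+n/(2x)$. Hence $\operatorname{Re}F_n\ge\frac12-\frac n{4x}$ there.

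By Eq. (E2), the negative contribution of $n=\pm1$ to $\operatorname{Re}\bar D$ has size at most $(1-\omega^{-1})/8$. That of $\pm n$ with $n\ge2$ has size at most

$$t_n=\frac{(p/4)^{n-1}(n/2)^{n+1}}{n!^2\,n(n+1)}.$$

Since $t_2\le1/128$ and $t_{n+1}/t_n<0.07$, these sum to less than $1/100$.

For $1\le x\le2$ we have $\operatorname{Re}F_1\ge1/3$. Indeed,

$$\Pi_1\,(3\operatorname{Re}F_1-1)=2y^4+(x^2-7)y^2+(x^2+1)(5-x^2),$$

and the discriminant $9x^4-46x^2+9$ is negative on this interval. By Eq. (E4), this interval contributes at least

$$\tfrac13\big(\tfrac{13}{16}\big)^2\ln\tfrac52\;(1-\omega^{-1})>\tfrac15(1-\omega^{-1}).$$

Altogether,

$$\operatorname{Re}\bar D(y)\ge\tfrac3{40}(1-\omega^{-1})-\tfrac1{100}>0.\tag{E5}$$

Since $D\to\gamma>0$ at infinity, the minimum principle gives $\operatorname{Re}D>0$ for $\operatorname{Re}\lambda\ge0$.

Finally, $R\operatorname{Im}q\le R\sqrt{\omega/2}<\pi/2$. The representation $I_0(z)=\pi^{-1}\int_0^\pi e^{z\cos t}dt$ then shows that $\operatorname{Re}\tilde s(q)>0$. ∎

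**The straight chain.** Assume Eq. (8), $\omega\ge6$ and $a\le1/5$. Put $\bar B_m=B_m/(D_*\omega^2)$. By Eq. (D4),

$$\frac{b_m}{b_1}=\frac{\bar B_m}{\bar B_1}\,\frac{|\bar D(1)|^2}{|\bar D(m)|^2}\,\frac{I_m(a)^2}{I_1(a)^2},\qquad \frac{I_m(a)}{I_1(a)}\le\frac{(a/2)^{m-1}}{m!}.$$

Comparing coefficients of powers of $x^2$ in Eqs. (D3) and (E1) gives, for $n\ne0$,

$$H_{n2}\le\tfrac52\operatorname{Re}F_n(x,2),\qquad H_{n1}\ge\frac{n^2}{x^2+n^2},\qquad H_{nm}\le\frac{5(n^2+m^2)}{x^2+n^2}.$$

Hence $\bar B_2\le10\operatorname{Re}\bar D(2)$ and $\bar B_m\le5m^2(1+m^2)\bar B_1$.

All terms in $\bar B_1$ and $\operatorname{Re}\bar D(2)$ are nonnegative. Keeping only $n=\pm1$ and using Eq. (E4), we get $\bar B_1\ge\mathcal J(4)$ and $\operatorname{Re}\bar D(2)\ge\mathcal J(9)$, where

$$\mathcal J(c)=12\int_0^3\frac{(x-\frac16)(1-\frac{3x}{16})}{(x^2+1)(x^2+c)}\,dx .$$

Partial fractions give $\mathcal J(4)>1.27$ and $\mathcal J(9)>0.68$.

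Next, $|2n^2-1+ix|\le\sqrt{1+x^2}+2(n^2-1)$. Moreover, $\Pi_n(x,1)\ge x^2(x^2+4)$ for $n\ne0$, and $\Pi_n(x,1)\ge(x^2+3)^2$ for $|n|\ge2$. Therefore

$$\frac{|F_n(x,1)|}{x^2+n^2}\le\frac1{x(x^2+2)}+\frac{2(n^2-1)}{(x^2+3)(x^2+4)}.$$

With Eq. (E3), this yields

$$|\bar D(1)|\le\frac\pi{\sqrt2}+\frac{3\pi p}{2(2+\sqrt3)}<3.17 .$$

Equation (E5) also gives $|\bar D(m)|\ge1/20$ for every $m$. Combining these bounds,

$$3\sum_{m\text{ even}}\frac{b_m}{b_1}\le\frac{3\cdot10\cdot3.17^2}{1.27\cdot0.68\cdot400}+3\sum_{m=4,6,\dots}\frac{5m^2(1+m^2)\,63.4^2}{10^{2m-2}\,m!^2}<0.88+0.03<1 .$$

This completes the proof of Theorem 3(c). In a straight chain, the end rotors are thus the slower ones.

**Proof of Eq. (20).** For $n\ne0$,

$$\frac{F_n(x,0)}{x^2+n^2}\le\frac2{(x^2+1)^2}+\frac{2(n^2-1)}{(x^2+4)^2}.$$

Equation (E3), which holds for all parameters, gives $\bar D(0)\le2+3\pi p/8$. Since $\gamma/D_*=16\pi\eta/\Gamma$, Eq. (20) follows.

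## References

[1] S. Nakata, Y. Iguchi, S. Ose, M. Kuboyama, T. Ishii, and K. Yoshikawa, Langmuir **13**, 4454 (1997).

[2] S. Nakata, M. Nagayama, H. Kitahata, N. J. Suematsu, and T. Hasegawa, Phys. Chem. Chem. Phys. **17**, 10326 (2015).

[3] M. Nagayama, S. Nakata, Y. Doi, and Y. Hayashima, Physica D **194**, 151 (2004).

[4] Y. Koyano, M. Gryciuk, P. Skrobanska, M. Malecki, Y. Sumino, H. Kitahata, and J. Gorecki, Phys. Rev. E **96**, 012609 (2017).

[5] J. Sharma *et al.*, Phys. Rev. E **99**, 012204 (2019); **101**, 052202 (2020).

[6] J. Sharma, I. Tiwari, D. Das, and P. Parmananda, Phys. Rev. E **103**, 012214 (2021).

[7] R. Sarkar, S. Yadav, P. Parmananda, C. I. del Genio, and S. Boccaletti, arXiv:2611.26039.

[8] H. Kitahata and Y. Koyano, Phys. Rev. E **107**, 064607 (2023); arXiv:2302.13786.

[9] J. Gorecki, Y. Koyano, and H. Kitahata, arXiv:2505.06236.

[10] L. Anderson and D. S. Dean, arXiv:2610.16791.

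[11] H. Nakao, T. Yanagita, and Y. Kawamura, Phys. Rev. X **4**, 021032 (2014).

[12] S. Shima and Y. Kuramoto, Phys. Rev. E **69**, 036213 (2004).

[13] C. Bick, B. W. Rink, and B. A. J. de Wolff, arXiv:2510.27524.

[14] H. Sakaguchi and Y. Kuramoto, Prog. Theor. Phys. **76**, 576 (1986).

[15] N. Kopell and G. B. Ermentrout, Commun. Pure Appl. Math. **39**, 623 (1986).

[16] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge University Press, 1944), Sec. 11.3.

[17] C. Chicone, J. Differential Equations **190**, 364 (2003).

[18] G. Gripenberg, S.-O. Londen, and O. Staffans, *Volterra Integral and Functional Equations* (Cambridge University Press, 1990), Chap. 2, Theorem 4.1.
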